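# The Exact Penalty Threshold and Global Convergence of Parallelizable Algorithms for Orthogonality Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** The algorithms PLAM and PCAL of Gao, Liu and Yuan minimize a function over the Stiefel manifold without orthonormalization. Their existing theory requires a large penalty parameter $\beta$ and a nearly feasible initial guess. We determine, for each objective, the exact range of $\beta$ in which the two methods converge stably. For PLAM, $\beta$ has to exceed the largest eigenvalue of the Lagrange multipliers at the stationary points. Above this threshold, continuous differentiability is enough for convergence, and a Lipschitz gradient gives the rates $O(K^{-1/2})$ for stationarity and $O(K^{-1})$ for feasibility. Under explicit conditions on $\beta$ with optimal constants, PLAM also converges from every full-rank matrix, with a dimension-free stepsize, and for analytic objectives it reaches a second-order stationary point from almost every initial guess. Finally, we examine the practical rule of taking $\beta$ above the spectrum of the Hessian. It is valid for orthogonally invariant objectives, it is generically valid in the unit ball, and it can fail in every larger ball.

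## 1. Introduction

We study the problem
$$\min_{X\in\mathbb R^{n\times p}} f(X)\quad\text{s.t.}\quad X^\top X=I_p, \tag{1.1}$$
where $p\le n$. Its feasible set is the Stiefel manifold $\mathcal S_{n,p}$, and its optimal value is denoted by $f_*$.

**Assumption 1.1 (Blanket Assumption).** The objective belongs to $C^1(\mathbb R^{n\times p})$.

Any further regularity is stated where it is used.

### 1.1. Literature Survey

Motivated by Kohn–Sham energy minimization, Gao, Liu and Yuan [1] introduced the proximal linearized augmented Lagrangian method (PLAM),
$$X^{k+1}=X^k-\tau_kD(X^k),\qquad D(X)=\nabla f(X)-X\Lambda(X)+\beta XC(X). \tag{1.2}$$
Here $C(X)=X^\top X-I_p$, the multiplier $\Lambda(X)$ is the symmetric part of $X^\top\nabla f(X)$, and $1/\tau_k$ is the proximal parameter. The variant PCAL also normalizes the columns.

Their main result [1, Theorem 4.7 and Corollary 4.8] shows that cluster points of PLAM are stationary, with a best-iterate rate $O(K^{-1/2})$ for $\|D\|_F$ and $\|C\|_F$. It requires second derivatives, an initial guess with $\|C(X^0)\|_F\le1-\sigma^2$, and in particular $\beta>4MN_F/\sigma^2$. Here $M$ and $N_F$ bound $\|X\|_2$ and $\|\nabla f(X)\|_F$ on a tube around $\mathcal S_{n,p}$. The experiments in [1] instead take $\beta$ above $\|\nabla^2f(0)\|_2$ for PLAM, and $\beta=1$ for PCAL.

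The exact penalty methods that grew out of PLAM [2, 3] also assume a sufficiently large penalty. Zhang et al. [4] analyze iteration (1.2) for Lipschitz gradients. They take $\tau\beta=1/3$ with $\tau$ sufficiently small, start within distance $1/8$ of the manifold, and obtain $O(K^{-1/2})$ for both residuals. Ablin and Peyré [5, Appendix B] show by example that PLAM has spurious equilibria and can diverge when $\beta$ is small. For $f(X)=\frac12\operatorname{tr}(X^\top HX)$, the continuous limit of (1.2) is a shifted Oja flow, which approaches the manifold from every full-rank matrix when $\beta>\lambda_{\max}(H)$ [6, 7].

A different line of work avoids the large penalty by changing the iteration. It includes the landing methods [5, 8, 9, 10] and SLPG [11]. The complexities $O(\epsilon^{-2})$ for stationarity and $O(\epsilon^{-1})$ for feasibility are known for such methods [10, 11]. These discrete-time bounds are proved in a Frobenius-norm tube, although the continuous landing flow converges from every full-rank matrix [12].

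### 1.2. Contribution

We leave the directions of PLAM and PCAL unchanged and prove the following.

1. **The exact threshold.** There is an explicit number $\beta_*$ such that the methods converge stably for all $\beta>\beta_*$, under Assumption 1.1 alone (Theorem 4.4 and Corollary 4.5). For every objective with a locally Lipschitz gradient, the same estimates fail for all $\beta\le\beta_*$ (Theorem 4.6). Both multiplier rules of PCAL are covered, including the heuristic one.
2. **Every full-rank initial guess.** PLAM converges from $X^0$ once $\beta>\max\|\nabla f\|_2/\sigma$, where $\sigma\in(0,1)$ is a lower bound for $\sigma_{\min}(X^0)$. The stepsize has no explicit dependence on $n$ or $p$ (Theorem 5.3).
3. **Almost every initial guess.** For analytic $f$, it suffices that $\beta$ exceed both $\|\nabla f\|_2$ and $\lambda_{\max}(\nabla^2f)$ on a ball. One constant stepsize then yields a second-order stationary limit from almost every point of that ball (Theorem 5.7).
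4. **The Hessian rule.** The condition $\beta>\lambda_{\max}(\nabla^2f)$ makes the penalty exact [1, Lemma 2.3]. It also gives convergence for orthogonally invariant $f$ (Corollary 5.4), and generically from the unit ball (Theorem 5.9). It can fail on an open subset of any larger ball (Theorem 5.10).

The order $\epsilon^{-2}$ of the worst-case stationarity bound is unchanged.

Several ingredients are borrowed. Merit functions with an unsquared constraint violation appear in [9, 11]. The principle that transverse stability is decided by the recurrent dynamics inside an invariant manifold is classical [13]. The concave penalty $F$ of Section 2 is studied over the convex hull of the constraint set in [14]. The finite-length and saddle-avoidance arguments follow [15] and [16].

### 1.3. Organization and Notations

Section 2 gives the identities behind the analysis, and Section 3 puts the two algorithms in a common form. The threshold is established in Section 4 and the global results in Section 5.

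The norms $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_*$ are the Frobenius, spectral and nuclear norms, and $\mathcal B_\rho=\{X:\|X\|_2\le\rho\}$. We write $\Psi(M)=\frac12(M+M^\top)$, and $\Phi(M)$ is the diagonal part of $M$. The argument $X$ is often omitted. The subscripts $k$ and $+$ denote evaluation at $X^k$ and at the next iterate $X_+$.

## 2. Motivation

### 2.1. The Optimality Condition

A matrix $X$ is a first-order stationary point of (1.1) exactly when $C(X)=0$ and $D(X)=0$. For $f\in C^2$, such a point is second-order stationary if the form
$$U\mapsto\langle U,\nabla^2f(X)[U]\rangle-\operatorname{tr}(\Lambda U^\top U),\qquad \Psi(X^\top U)=0, \tag{2.1}$$
is positive semidefinite. It is nondegenerate if this form is nonsingular.

### 2.2. The Penalty as a Spectral Shift

Define
$$A(X)=\beta X^\top X-\Lambda(X),\qquad F(X)=f(X)-\tfrac\beta2\operatorname{tr}C(X).$$

**Lemma 2.1.** *For every $X$ we have $A=-\Psi(X^\top\nabla F)$ and $D=\nabla F+XA$. Moreover,*
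$$2\Psi(X^\top D)=AC+CA,\qquad \langle\nabla F,D\rangle=\|D\|^2-\operatorname{tr}(A^2C). \tag{2.2}$$

*Proof.* The first two formulas follow from $\nabla F=\nabla f-\beta X$. Hence $\Psi(X^\top D)=-A+\Psi((I+C)A)=\Psi(CA)$. Finally, $\langle\nabla F,D\rangle=\langle D-XA,D\rangle=\|D\|^2-\langle A,\Psi(X^\top D)\rangle$. ∎

Along the flow $\dot X=-D(X)$ we therefore have $\dot C=-(AC+CA)$, and $A=\beta I-\Lambda$ on the manifold. A descent trajectory spends only a bounded time away from the stationary points. This suggests that $A$ needs to be positive definite only at those points.

### 2.3. A Larger Stiefel Manifold

Every $X\in\mathcal B_1$ is the upper block of some $Z=(X;Y)\in\mathcal S_{n+p,p}$. Put $\tilde F(Z)=F(X)$ and use the Euclidean metric.

**Lemma 2.2.** *The Riemannian gradient of $\tilde F$ is $(D(X);YA(X))$. Suppose that $f\in C^2$, that $Z$ is a critical point of $\tilde F$, and that $\beta>\lambda_{\max}(\nabla^2f(X))$. Then either $X$ is a second-order stationary point of (1.1), or the Riemannian Hessian of $\tilde F$ at $Z$ has a negative eigenvalue.*

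*Proof.* The tangent projection is $W\mapsto W-Z\Psi(Z^\top W)$. Applied to $(\nabla F;0)$, it gives the stated gradient. The Hessian form at a tangent vector $(U;V)$ is
$$\langle U,\nabla^2f(X)[U]\rangle-\beta\|U\|^2+\operatorname{tr}\big(A(U^\top U+V^\top V)\big). \tag{2.3}$$
If $Y=0$, then $X$ is first-order stationary, and (2.3) with $V=0$ is (2.1).

Let $Y\ne0$, and take $0\neq v\in\operatorname{range}Y^\top$. Since $YA=0$, we have $Av=0$. As $\dim\ker Z^\top=n>\dim\ker Y^\top$, there is $(u;w)\in\ker Z^\top$ with $u\ne0$. The vector $(uv^\top;wv^\top)$ is tangent. For it the last term of (2.3) vanishes, so (2.3) is negative. ∎

## 3. The Algorithms

### 3.1. PLAM and PCAL

For PLAM, set $\mathcal M=\mathbb R^{n\times p}$ and $\hat D=D$, and let $\mathbb V$ be the space of symmetric $p\times p$ matrices.

For PCAL, let $p\ge2$, let $\mathcal M$ be the manifold of matrices with unit columns, and let $\mathbb V$ be the space of symmetric matrices with zero diagonal. Set $\hat D=D-X\Phi(X^\top D)$. A PCAL step normalizes the columns of $X-\tau E$, where $E=D$ under the standard multiplier rule of [1] and $E=\hat D$ under the heuristic rule.

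In both cases $C(X)\in\mathbb V$ for $X\in\mathcal M$. With $\Pi$ the orthogonal projection onto $\mathbb V$, define
$$\mathcal A_XS=\Pi(AS+SA)\quad(S\in\mathbb V),\qquad m(X)=\min_{S\in\mathbb V,\ \|S\|=1}\operatorname{tr}(SAS).$$
The operator $\mathcal A_X$ is self-adjoint on $\mathbb V$. Its smallest eigenvalue is $2m(X)$, and its norm is at most $2\|A\|_2$.

### 3.2. The Stepsize

We call a stepsize $\tau$ *acceptable* at $X$ if
$$f(X_+)-f(X)-\langle\nabla f(X),X_+-X\rangle\le\tfrac\tau2\big(\|D\|^2+\|C\|\big). \tag{3.1}$$

**Lemma 3.1.** *There are $c_0,\tau_0>0$ with the following property. If $X\in\mathcal M$, $\|C\|\le\frac12$ and $0<\tau\le\tau_0$, then $X_+\in\mathcal B_2$, $\|X_+-X\|\le2\tau\|D\|$, and*
$$\|C_+-C+\tau\mathcal A_XC\|\le c_0\big(\tau\|C\|^2+\tau^2\|D\|^2\big). \tag{3.2}$$
*If $\tau$ is also acceptable, then*
$$f(X_+)\le f(X)-\tfrac\tau4\|D\|^2+c_0\tau\|C\|. \tag{3.3}$$

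*Proof.* All $O(\cdot)$ terms below are uniform in $X$. For a unit vector $x$,
$$\frac{x-\tau y}{\|x-\tau y\|}=x-\tau(y-xx^\top y)+O(\tau^2\|y\|^2).$$
Applying this to each column gives, under either PCAL rule,
$$X_+=X-\tau\hat D+O(\tau^2\|D\|^2),\qquad\|\hat D\|\le\|D\|. \tag{3.4}$$
For PLAM, (3.4) holds without a remainder. The first two claims follow.

By (2.2), $2\Phi(X^\top D)=\Phi(AC+CA)=O(\|C\|)$. For both methods, therefore,
$$\hat D=D+O(\|C\|),\qquad 2\Psi(X^\top\hat D)=\mathcal A_XC+O(\|C\|^2). \tag{3.5}$$
Expanding $X_+^\top X_+$ with (3.4) and (3.5) gives (3.2).

Also by (2.2), $\langle\nabla f,D\rangle=\|D\|^2+O(\|C\|)$. So (3.1), (3.4) and (3.5) yield
$$f(X_+)\le f(X)-\tfrac\tau2\|D\|^2+O(\tau\|C\|+\tau^2\|D\|^2).$$
Decreasing $\tau_0$ gives (3.3). ∎

In particular, if $\nabla f$ is $L_f$-Lipschitz on $\mathcal B_2$, every $\tau\le\min\{\tau_0,1/(4L_f)\}$ is acceptable at such $X$, and no test is needed.

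## 4. Convergence of PLAM and PCAL

### 4.1. Convergence above the Threshold

Fix a level $\ell\ge f_*$ and define
$$\beta_*(\ell)=\max\big\{\operatorname{tr}(S\Lambda(X)S):\ X\text{ first-order stationary},\ f(X)\le\ell,\ S\in\mathbb V,\ \|S\|=1\big\}. \tag{4.1}$$
For PLAM, this is the maximum of $\lambda_{\max}(\Lambda(X))$ over these stationary points. The value for PCAL is no larger. Let
$$\mathcal N_r=\{X\in\mathcal M:\ \|C(X)\|\le r,\ f(X)\le\ell+r\}.$$
For large $\ell$ and $r\le\frac12$, this is a full tube around $\mathcal S_{n,p}$.

**Assumption 4.1.** $\beta>\beta_*(\ell)$. In this subsection we put $\gamma=(\beta-\beta_*(\ell))/2$.

The infeasibility may grow along parts of a trajectory. We offset this growth by the decrease of $f$, using the functions
$$w(X)=\exp\Big(\kappa\big(f(X)-\min_{\mathcal B_2}f\big)\Big),\qquad V=w\,\|C\|,\qquad h=f+\frac{2c_0}{\gamma}V.$$
On $\mathcal B_2$ we have $1\le w\le\bar w:=\max_{\mathcal B_2}w$. The argument has three steps:

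1. choose $\kappa$ by compactness;
2. show that $V$ contracts up to a second-order error, so that $h$ decreases;
3. show that the iterates never leave the region where step 2 applies.

**Lemma 4.2.** *Under Assumption 4.1, there are $\kappa>0$ and $r_1\in(0,\frac12]$ such that*
$$2m(X)+\tfrac\kappa4\|D\|^2-c_0(1+\kappa)\|C\|\ge2\gamma\qquad\text{on }\mathcal N_{r_1}. \tag{4.2}$$

*Proof.* At the points of $\mathcal N_0$ where $D=0$, we have $m\ge\beta-\beta_*(\ell)=2\gamma$. Hence the open sets $\{2m+\frac\kappa4\|D\|^2>3\gamma\}$, which increase with $\kappa$, cover the compact set $\mathcal N_0$. Fix $\kappa$ so that one of them contains $\mathcal N_0$. Then (4.2) holds on a neighborhood of $\mathcal N_0$. The compact sets $\mathcal N_r$ decrease to $\mathcal N_0$ as $r\downarrow0$, so one of them lies in this neighborhood. ∎

**Lemma 4.3.** *Under Assumption 4.1, there is $\tau_1>0$ such that every acceptable $\tau\le\tau_1$ at $X\in\mathcal N_{r_1}$ gives*
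$$V_+\le(1-\gamma\tau)V+c_0\bar w\tau^2\|D\|^2, \tag{4.3}$$
$$h_+\le h-\tfrac\tau8\|D\|^2-c_0\tau\|C\|. \tag{4.4}$$

*Proof.* Take $\tau_1\le\min\{\tau_0,\ 1/(2\gamma),\ \gamma/(16c_0^2\bar w)\}$ with $2\tau_1\|A\|_2\le1$ on $\mathcal B_2$. Then $I-\tau\mathcal A_X$ has norm $1-2\tau m$. By (3.2), (3.3) and $1+t\le e^t$,
$$\|C_+\|\le\|C\|\,e^{\tau(-2m+c_0\|C\|)}+c_0\tau^2\|D\|^2,\qquad w_+\le w\,e^{\kappa\tau(-\|D\|^2/4+c_0\|C\|)}.$$
Multiply these bounds, using $w_+\le\bar w$ on the last term of the first. By (4.2),
$$V_+\le e^{-2\gamma\tau}V+c_0\bar w\tau^2\|D\|^2.$$
This implies (4.3), because $2\gamma\tau\le1$. Adding $2c_0/\gamma$ times (4.3) to (3.3), and using $V\ge\|C\|$, gives (4.4). ∎

**Theorem 4.4.** *Let Assumptions 1.1 and 4.1 hold. There are $r,\hat\tau,c_1>0$ such that, for every $X^0\in\mathcal N_r$ and all acceptable stepsizes $\tau_k\le\bar\tau\le\hat\tau$, the iterates of PLAM or PCAL satisfy*
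$$\sum_{k\ge0}\tau_k\|D_k\|^2\le c_1,\qquad \sup_k\|C_k\|+\sum_{k\ge0}\tau_k\|C_k\|\le c_1\big(\|C_0\|+\bar\tau\big). \tag{4.5}$$

*Proof.* Let $\hat\tau\le\tau_1$ and $c_2=c_0\bar w\gamma^{-1}\max_{\mathcal B_2}\|D\|^2$. Suppose that $X^0,\dots,X^k\in\mathcal N_{r_1}$. By (4.3), $V_{j+1}\le(1-\gamma\tau_j)V_j+\gamma\tau_jc_2\bar\tau$ for $j\le k$. Together with (4.4), this gives
$$\|C_{k+1}\|\le V_{k+1}\le\max\{\bar w\|C_0\|,\ c_2\bar\tau\},\qquad f(X^{k+1})\le h_0\le\ell+r+2c_0\bar wr/\gamma.$$
Choose $r$ and $\hat\tau$ so that $\bar wr$, $c_2\hat\tau$ and $r+2c_0\bar wr/\gamma$ are all at most $r_1$. By induction, all iterates lie in $\mathcal N_{r_1}$, and the bound on $\sup_k\|C_k\|$ holds.

Summing (4.4) gives the first inequality of (4.5), since $h$ is bounded on $\mathcal B_2$. Summing (4.3) gives
$$\gamma\sum_k\tau_k\|C_k\|\le\bar w\|C_0\|+c_0\bar w\bar\tau\sum_k\tau_k\|D_k\|^2,$$
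which completes the proof. ∎

**Corollary 4.5.** *In Theorem 4.4, let $\tau_k$ be the largest acceptable number among $\bar\tau,\bar\tau/2,\bar\tau/4,\dots$. Then $D_k\to0$ and $C_k\to0$, so every cluster point is first-order stationary. If $\nabla f$ is Hölder continuous on $\mathcal B_2$ with exponent $\nu\in(0,1]$, then all but $O(\epsilon^{-(1+\nu)/\nu})$ iterates satisfy*
$$\|D_k\|\le\epsilon\quad\text{and}\quad\|C_k\|\le\epsilon^2.$$

*Proof.* Put $e_k^2=\|D_k\|^2+\|C_k\|$, and let $\omega$ be the modulus of continuity of $\nabla f$ on $\mathcal B_2$. The left side of (3.1) is at most $2\tau e_k\,\omega(2\tau e_k)$. Thus $\tau$ is acceptable whenever $\omega(2\tau e_k)\le e_k/4$, and the rule is well defined.

The sequence $e_k$ is bounded, so $e_k\ge\epsilon$ implies $\tau_k\ge\tau(\epsilon)>0$. By (4.5), at most $O(1/(\epsilon^2\tau(\epsilon)))$ indices have $e_k\ge\epsilon$. In the Hölder case, $\tau(\epsilon)$ can be taken of order $\epsilon^{(1-\nu)/\nu}$. ∎

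### 4.2. Sharpness of the Threshold

**Theorem 4.6.** *Let $\nabla f$ be locally Lipschitz, and consider PLAM or PCAL.*

*(i) If $\beta\le\beta_*(\ell)$, the conclusion of Theorem 4.4 is false.*

*(ii) If $\beta<\beta_*(\ell)$ and $f\in C^2$, there is $\epsilon_0>0$ with the following property. Every $\mathcal N_r$ with $r>0$ contains an $X^0$ from which all sufficiently small constant stepsizes give $\sup_k\|C_k\|\ge\epsilon_0$.*

*Proof.* Let $(X^*,S)$ attain (4.1). Then $\mathcal A_{X^*}S=2m_*S$, where $m_*=\beta-\beta_*(\ell)\le0$.

(i) Suppose that $r,\hat\tau,c_1$ exist, and fix $T>4c_1$. For small $\delta>0$, take $X^0=X^*(I+\delta S)^{1/2}\in\mathcal N_r$ and $\tau_k=\bar\tau=\delta$. Then $C_0=\delta S$.

Since $D$ is locally Lipschitz and $D(X^*)=0$, Lemma 3.1 gives
$$\|X^{k+1}-X^*\|\le(1+O(\delta))\|X^k-X^*\|.$$
Hence $X^k-X^*$, $D_k$, $C_k$ and $A_k-A(X^*)$ are $O(\delta)$ for $k\le T/\delta$, with constants depending on $T$. These steps are acceptable.

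By (3.2), the numbers $s_k=\langle S,C_k\rangle$ obey
$$s_0=\delta,\qquad s_{k+1}=(1-2\delta m_*)s_k+O(\delta^3).$$
Since $m_*\le0$, it follows that $\|C_k\|\ge s_k\ge\delta/2$ for $k\le T/\delta$ when $\delta$ is small. Thus $\sum_k\tau_k\|C_k\|\ge T\delta/2>2c_1\delta$, which contradicts (4.5).

(ii) Consider the $C^1$ flow $\dot X=-\hat D(X)$ on $\mathcal M$. The derivative of $C$ at $X^*$ is $\mathcal LU=2\Psi(X^{*\top}U)$, which maps the tangent space of $\mathcal M$ onto $\mathbb V$. Differentiating (3.5) gives
$$\mathcal L\,\hat D'(X^*)=\mathcal A_{X^*}\,\mathcal L. \tag{4.6}$$
Let $\mathcal E$ be the spectral subspace of $\hat D'(X^*)$ for the eigenvalues with negative real part. Since $\mathcal L$ is onto and $\mathcal A_{X^*}$ has a negative eigenvalue, $\mathcal L\mathcal E\ne\{0\}$.

By the strong unstable manifold theorem [17], there is a $C^1$ manifold through $X^*$, tangent to $\mathcal E$, whose points tend to $X^*$ as $t\to-\infty$. It contains a point $\bar X$ with $C(\bar X)\ne0$. Put $\epsilon_0=\|C(\bar X)\|/2$, and choose $X^0\in\mathcal N_r$ on the backward orbit of $\bar X$.

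Expansion (3.4) holds uniformly on bounded sets. So, as $\tau\to0$, the iterates converge to the flow on finite time intervals, and they pass arbitrarily close to $\bar X$. ∎

**Remark 4.7.** For $f(X)=\frac12\operatorname{tr}(X^\top HX)$, the PLAM threshold is $\lambda_{\max}(H)$ when $\ell$ is large. It is the $p$-th smallest eigenvalue of $H$ when $\ell=f_*$. If the threshold is negative, $\beta=0$ is admissible.

For $f(X)=\frac\lambda2\|X\|^2$, both methods have threshold $\lambda$. Thus column normalization does not remove the need for a problem-dependent penalty, contrary to the suggestion in [1, Section 1.2].

## 5. Global Convergence of PLAM

The constants of Section 4 come from compactness. We now obtain explicit constants and allow initial guesses far from the manifold. The stepsize $\tau$ is constant throughout this section.

**Assumption 5.1.** $\rho>1$, and $f-\frac L2\|\cdot\|^2$ is concave on $\mathcal B_\rho$.

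For $f\in C^2$, one may take $L=\max_{\mathcal B_\rho}\lambda_{\max}(\nabla^2f)$. Set
$$G=\max_{\mathcal B_\rho}\|\nabla f\|_2,\qquad\alpha=\max_{\mathcal B_\rho}\|A\|_2,\qquad d=\max_{\mathcal B_\rho}\|D\|_2.$$
For a constant $N<\beta$, we now put $\gamma=\beta-N$ and consider the condition
$$\langle\nabla f(X)v,Xv\rangle\le N\|Xv\|^2,\quad\text{equivalently}\quad v^\top Av\ge\gamma\|Xv\|^2. \tag{5.1}$$
It will always be imposed at least for $X\in\mathcal S_{n,p}$ and all $v$, so $\gamma\le\alpha$. The stepsize will satisfy
$$\tau\le\frac{\gamma}{8\alpha^2},\qquad\tau(\alpha^2+d^2)\le\gamma(\rho^2-1),\qquad\tau(L-\beta)\le\frac12. \tag{5.2}$$
Split $C=P-Q$ into its positive and negative parts, so that $P\succeq0$ and $0\preceq Q\preceq I$. The merit function and residual for this section are
$$\psi=F+\frac{2\alpha^2}{\gamma}\operatorname{tr}P,\qquad e^2=\|D\|^2+\operatorname{tr}(A^2Q)+\alpha^2\operatorname{tr}P.$$
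Note that $\psi=f$ on $\mathcal S_{n,p}$.

**Lemma 5.2.** *Let Assumption 5.1 and (5.2) hold, and let $X\in\mathcal B_\rho$ satisfy (5.1) for all $v\in\operatorname{range}P$. Then $X_+\in\mathcal B_\rho$, the point $X_+$ is interior if $X$ is, and*
$$\psi_+\le\psi-\tfrac\tau2e^2. \tag{5.3}$$

*Proof.* By (2.2),
$$C_+=(I-\tau A)C(I-\tau A)+\tau^2(D^\top D-ACA). \tag{5.4}$$
Therefore
$$C_+\preceq(I-\tau A)P(I-\tau A)+\tau^2(D^\top D+AQA).$$
The right side is positive semidefinite, so its ordered eigenvalues dominate those of $P_+$.

For $v\in\operatorname{range}P$ we have $\|Xv\|\ge\|v\|$, and hence $v^\top Av\ge\gamma\|v\|^2$. The matrix $(I-\tau A)P(I-\tau A)$ has the same eigenvalues as
$$P^{1/2}(I-\tau A)^2P^{1/2}\preceq(1-2\tau\gamma+\tau^2\alpha^2)P\preceq(1-\tau\gamma)P.$$
Consequently,
$$\|P_+\|_2\le(1-\tau\gamma)\|P\|_2+\tau^2(d^2+\alpha^2)\le(1-\tau\gamma)\|P\|_2+\tau\gamma(\rho^2-1),$$
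$$\operatorname{tr}P_+\le(1-\tau\gamma)\operatorname{tr}P+\tau^2\big(\|D\|^2+\operatorname{tr}(A^2Q)\big).$$
The first inequality proves the claims about $\mathcal B_\rho$.

By Assumption 5.1, (2.2) and (5.2),
$$F_+\le F-\tau\big(\|D\|^2+\operatorname{tr}(A^2Q)\big)+\tau\alpha^2\operatorname{tr}P+\tfrac\tau4\|D\|^2.$$
Add $2\alpha^2/\gamma$ times the trace inequality and use $2\alpha^2\tau/\gamma\le\frac14$. This gives (5.3). ∎

### 5.1. Every Full-Rank Initial Guess

**Theorem 5.3.** *Let Assumption 5.1 hold, let $0<\sigma<1$, and set*
$$\mathcal K=\{X\in\mathcal B_\rho:\sigma_{\min}(X)\ge\sigma\},\qquad q_0=\min\{\tfrac12,\,1-\sigma^2\}.$$
*Suppose that $\beta>N$ and that (5.1) holds for all $X\in\mathcal K$ and $v\in\mathbb R^p$. Let $\tau$ satisfy (5.2) and $\tau\alpha(\rho^2-1+q_0)\le q_0$. Then, for every $X^0\in\mathcal K$, the iterates stay in $\mathcal K$, every cluster point is first-order stationary, and*
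$$\sum_{k\ge K_0}\Big(\|D_k\|^2+\frac{\gamma^2}4\|C_k\|_*\Big)\le\frac2\tau\big(\psi(X^0)-f_*\big),\qquad K_0=\Big\lceil\frac8{\gamma\tau}\max\Big\{0,\ln\frac1{\sigma_{\min}(X^0)}\Big\}\Big\rceil. \tag{5.5}$$

*Proof.* Let $X\in\mathcal K$, $s=\sigma_{\min}^2(X)$ and $q=\max\{1-s,q_0\}$. Then $-qI\preceq C\preceq(\rho^2-1)I$ and $\gamma sI\preceq A\preceq\alpha I$. By (5.4) and the stepsize condition,
$$C_+\succeq-qI+2\tau qA-\tau^2(q+\rho^2-1)A^2\succeq-qI+\tau qA.$$
Thus $s_+\ge1-q+\tau\gamma qs$. There are two cases.

- If $s\ge1-q_0=\max\{\frac12,\sigma^2\}$, then $s_+\ge1-q_0$.
- Otherwise $s<\frac12$ and $q=1-s$, so $s_+\ge(1+\tau\gamma/2)s\ge e^{\tau\gamma/4}s$.

With Lemma 5.2, this shows that $\mathcal K$ is invariant and that $s_k\ge\frac12$ for $k\ge K_0$.

For these $k$ we have $A_k\succeq\frac\gamma2I$, so $e_k^2\ge\|D_k\|^2+\frac{\gamma^2}4\|C_k\|_*$. Since $\psi$ is bounded on $\mathcal B_\rho$, (5.3) gives $D_k\to0$ and $C_k\to0$. Hence $\lim_k\psi_k\ge f_*$, and summing (5.3) proves (5.5). ∎

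**Corollary 5.4.** *Let Assumption 5.1 hold.*

*(i) Theorem 5.3 applies whenever $\beta>G/\sigma$. In particular, let $\rho=2$, $\beta=4G>0$ and $X^0\in\mathcal S_{n,p}$. There is an absolute constant $c>0$ such that, with $\tau=c/(G+\max\{L,0\})$, at most $2(f(X^0)-f_*)/(\tau\epsilon^2)$ iterates violate $\|D_k\|^2+G^2\|C_k\|_*\le\epsilon^2$.*

*(ii) Suppose that $f(XO)=f(X)$ for all orthogonal $O$, as for the Kohn–Sham energy. If $\beta>L$, then (5.5) holds for every full-rank $X^0\in\mathcal B_\rho$, with $\gamma=\beta-L$ and a stepsize independent of $X^0$.*

*Proof.* (i) On $\mathcal K$ we have $\langle\nabla f(X)v,Xv\rangle\le G\|v\|\|Xv\|\le(G/\sigma)\|Xv\|^2$. For the special case, take $\sigma=\frac12$. Then $\gamma=2G$, $\alpha\le18G$, $d\le45G$ and $K_0=0$.

(ii) For a unit vector $v$ and $|t|\le1$, put $X_t=X(I-(1-t)vv^\top)\in\mathcal B_\rho$. The function $t\mapsto f(X_t)-\frac L2\|X_t\|^2$ is concave. It is also even, because $X_{-t}=X_t(I-2vv^\top)$. Its derivative at $t=1$ is therefore nonpositive, which is (5.1) with $N=L$. Apply Theorem 5.3 with $\sigma=\min\{\frac12,\sigma_{\min}(X^0)\}$, for which $q_0=\frac12$. ∎

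**Remark 5.5.** The proof uses (5.1) only at the iterates. If (5.1) holds on a tube $\{\|C\|\le R\}\subset\mathcal K$ with $R>0$, then $\|C_+\|\le(1-2\tau\gamma\sigma^2)\|C\|+\tau^2\|D\|^2$ for small $\tau$, and the tube is invariant. For the initial guesses of [1], the condition $\beta>N_F/\sigma$ thus replaces $\beta>4MN_F/\sigma^2$.

Full rank is necessary in part (ii). If $Xv=0$, invariance under $I-2vv^\top$ gives $\nabla f(X)v=0$, and hence $X_+v=0$.

### 5.2. Almost Every Initial Guess

**Assumption 5.6.** $f$ is real analytic, or $f$ is $C^2$ and semialgebraic.

We use two known results.

- **Łojasiewicz inequality** [15, 18]. Under Assumption 5.6, for each $a\in\mathbb R$ there are $\vartheta\in[\frac12,1)$ and $c,\varepsilon>0$ such that $|\tilde F-a|^\vartheta\le c\|\operatorname{grad}\tilde F\|$ wherever $|\tilde F-a|\le\varepsilon$ on the compact manifold $\mathcal S_{n+p,p}$. Moreover, every gradient trajectory of $\tilde F$ converges.
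- **Avoidance of unstable fixed points** [16, Theorem 2]. Let $T$ be a $C^1$ self-map of a manifold with everywhere invertible derivative. The points whose orbits converge to a fixed point at which $T'$ has an eigenvalue of modulus greater than one form a null set.

**Theorem 5.7.** *Let Assumptions 5.1 and 5.6 hold. Suppose that (5.1) holds whenever $X\in\mathcal B_\rho$ and $\|Xv\|\ge\|v\|$, which is always true for $N=G$. Let*
$$\beta>\max\{N,L\},$$
*and let $\tau$ satisfy (5.2) and $\tau\max_{\mathcal B_\rho}\|D'\|_{\mathrm{op}}<1$. Then PLAM converges from every $X^0\in\mathcal B_\rho$. For almost every such $X^0$, the limit is a second-order stationary point of (1.1), and $\sum_k(\|D_k\|+\|C_k\|^{1/2})<\infty$.*

*Proof.* Lemma 5.2 applies at every iterate, so $\psi_k$ decreases to a limit $\psi_\infty$ and $e_k\to0$.

Obtain $\hat X^k$ from $X^k$ by replacing the singular values above $1$ by $1$. Then $\|\hat X^k-X^k\|\le\operatorname{tr}P_k$, and $Z^k=(\hat X^k;Q_k^{1/2})$ lies in $\mathcal S_{n+p,p}$. By Lemma 2.2 and the Lipschitz continuity of $F$, $D$ and $A$,
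$$|\psi_k-\tilde F(Z^k)|=O(e_k^2),\qquad\|\operatorname{grad}\tilde F(Z^k)\|=O(e_k).$$
The Łojasiewicz inequality with $a=\psi_\infty$ gives $(\psi_k-\psi_\infty)^\vartheta=O(e_k)$. By (5.3) and the concavity of $t^{1-\vartheta}$, there is $c'>0$ such that, for large $k$,
$$(\psi_k-\psi_\infty)^{1-\vartheta}-(\psi_{k+1}-\psi_\infty)^{1-\vartheta}\ge c'e_k.$$
Hence $\sum_ke_k<\infty$, and $X^k$ converges to some $\bar X$.

At $\bar X$ we have $P=0$, $D=0$ and $AQ=0$. Thus $\bar Z=(\bar X;Q^{1/2})$ is a critical point of $\tilde F$. The matrix $A$ vanishes on $\operatorname{range}Q$, and $A\succeq\gamma I$ on $\ker Q$ by (5.1). So $A\succeq0$.

Suppose that $\bar X$ is not second-order stationary. Lemma 2.2 gives a Hessian eigenvector $(U;V)$ with eigenvalue $-\lambda<0$. Differentiating the gradient at the critical point $\bar Z$ yields
$$D'(\bar X)[U]=-\lambda U,\qquad VA+Q^{1/2}A'(\bar X)[U]=-\lambda V.$$
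If $U=0$, then $VA=-\lambda V$ with $V\ne0$, which contradicts $A\succeq0$. So $1+\tau\lambda$ is an eigenvalue of $T'(\bar X)$, where $T=\mathrm{id}-\tau D$. The map $T$ preserves the interior of $\mathcal B_\rho$ and has invertible derivative. Such limits therefore arise only from a null set of initial guesses.

Finally, if $\bar X$ is feasible, then $A_k\succeq\frac\gamma2I$ eventually, so $\|C_k\|=O(e_k^2)$. This proves the summability claim. ∎

**Remark 5.8.** The bounds on $\beta$ in Theorem 5.3, Corollary 5.4(ii) and Theorem 5.7 cannot be lowered. For $f=\frac\lambda2\|X\|^2$ we have $N=L=\lambda$, and a singular value $s$ is mapped to $s\,|1+\tau(\lambda-\beta)(s^2-1)|$. If $\beta\le\lambda$, PLAM therefore fails from every $X^0$ with $\|X^0\|_2>1$, whatever the stepsizes.

### 5.3. The Hessian Rule

It remains to ask whether $\beta>\lambda_{\max}(\nabla^2f)$ suffices without orthogonal invariance. The answer depends on whether the initial guess lies in the unit ball.

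**Theorem 5.9.** *Let $n>p$, let Assumption 5.6 hold, and suppose that all stationary points of (1.1) are nondegenerate. Let $\beta>\max_{\mathcal B_1}\lambda_{\max}(\nabla^2f)$. For almost every $X^0\in\mathcal B_1$ there is $\tau(X^0)>0$ such that PLAM with any $\tau\le\tau(X^0)$ converges linearly to a local minimizer of (1.1).*

By Sard's theorem, nondegeneracy holds after almost every linear perturbation of $f$.

*Proof.* Every gradient trajectory of $\tilde F$ converges. Apply the avoidance theorem to the time-one map of this flow. By Lemma 2.2, for almost every starting point the upper block converges to a second-order stationary point of (1.1).

The map $(X,O)\mapsto(X;O(I-X^\top X)^{1/2})$, with $\|X\|_2<1$ and $O$ orthogonal, is a diffeomorphism onto an open subset of $\mathcal S_{n+p,p}$. By Fubini's theorem, for almost every $X^0\in\mathcal B_1$ the solution of $\dot X=-D(X)$ converges to such a point $\bar X$. By nondegeneracy, (2.1) is positive definite at $\bar X$.

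Take unit vectors $u,v$ with $\bar X^\top u=0$, and insert $U=uv^\top$ in (2.1). This gives $v^\top\Lambda v<\beta$, so $A(\bar X)\succ0$. The operator $D'(\bar X)$ acts on the tangent space $\ker\mathcal L$ as the Riemannian Hessian. By (4.6), it acts on the quotient as $\mathcal A_{\bar X}$. All its eigenvalues are therefore positive.

By Lyapunov's theorem, there is an inner product in which $\langle D(X),X-\bar X\rangle\ge c\,\|X-\bar X\|^2$ on a small ball around $\bar X$, with $c>0$. On this fixed ball, each sufficiently small PLAM step contracts the distance to $\bar X$ by a factor of at most $1-c\tau/2$. The flow enters the interior of the ball in finite time, and so do the iterates when $\tau$ is small. ∎

**Theorem 5.10.** *Let $p=2$, $n\ge2$, $\rho>1$ and $\beta\in\mathbb R$. There are a polynomial $f$ with $\lambda_{\max}(\nabla^2f)<\beta$ on $\mathcal B_\rho$ and a nonempty open set $\mathcal U\subset\mathcal B_\rho$ with the following property. For every sufficiently small $\tau$, the PLAM iterates from any $X^0\in\mathcal U$ stay bounded away from $\mathcal S_{n,2}$.*

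*Proof.* With $g=-F$, the flow is
$$\dot X=\nabla g-XA,\qquad A=\Psi(X^\top\nabla g).$$
It suffices to find a smooth $g$ with positive definite Hessian for which this flow has an asymptotically stable periodic orbit $\Gamma\subset\operatorname{int}\mathcal B_\rho\setminus\mathcal S_{n,2}$. Indeed, some time-$T$ map then sends a compact neighborhood of $\Gamma$ into its interior, along trajectories in a compact subset of $\operatorname{int}\mathcal B_\rho\setminus\mathcal S_{n,2}$. This property persists when $g$ is replaced by a $C^2$-close polynomial and the flow by $\lfloor T/\tau\rfloor$ Euler steps.

*Step 1: an invariant surface.* Fix $r_0\in(1,\rho)$ and write $X=(W;\Delta)$ with $W\in\mathbb R^{2\times2}$. First let $\Delta=0$. Near $W_0=\operatorname{diag}(r_0,1)$, write the columns of $W$ as
$$w_1=r\,u(\theta_1),\qquad w_2=s\,u'(\theta_2),\qquad\text{where }u(t)=(\cos t,\sin t)^\top.$$
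Put $\theta=(r^2\theta_1+\theta_2)/(r^2+1)$ and
$$g_0(W)=\varphi(r,\theta)+\tfrac{M_1}2(\theta_1-\theta_2)^2+\tfrac{M_2}2\|w_2\|^2.$$
On the surface $\Sigma=\{\theta_1=\theta_2,\ s=1\}$, with $\omega=\varphi_\theta/(1+r^2)$, direct differentiation gives
$$\nabla g_0=\big[\varphi_ru+r\omega u',\ \ -\omega u+M_2u'\big],\qquad A=\operatorname{diag}(r\varphi_r,\,M_2).$$
So $\Sigma$ is invariant. The flow on it does not depend on $M_1$ or $M_2$, and reads
$$\dot r=(1-r^2)\varphi_r,\qquad\dot\theta=\varphi_\theta/(1+r^2). \tag{5.6}$$

*Step 2: the orbit.* Let $a=r_0^2-1$, $b=1/(1+r_0^2)$, and
$$\varphi=\frac{(r-r_0)^2}{2a}+\sqrt{\frac2{ab}}\,(r-r_0)\theta+\frac{1+\mu}{2b}\theta^2-c\,\theta^4.$$
The linearization of (5.6) at $(r_0,0)$ has trace $\mu$ and determinant $1-\mu$. Up to order three, $c$ enters only through the field $(0,-4bc\theta^3)$, whose divergence is $-12bc\theta^2$. By [19, formula (3.4.11)], the first Lyapunov coefficient is affine in $c$ with negative slope. Fix $c$ so that it is negative. The Hopf theorem [19, Theorem 3.4.2] then gives, for small $\mu>0$, a hyperbolic attracting periodic orbit of (5.6), which shrinks to $(r_0,0)$ as $\mu\downarrow0$.

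Since $\varphi_{rr}>0$, a large $M_1$ makes the $w_1$-block of $\nabla^2g_0(W_0)$ positive definite. Fix such an $M_1$. A large $M_2$ then makes the whole Hessian at $W_0$ positive definite, and increasing $M_2$ only adds a semidefinite term. Hence $\nabla^2g_0\succ0$ on a fixed closed ball $\mathcal W$ around $W_0$, for all small $\mu$ and all large $M_2$. Fix $\mu>0$ so that the orbit $\Gamma$ lies in the interior of $\mathcal W$ and has $1<r<\rho$.

*Step 3: stability transverse to $\Sigma$.* The entries $C_{12}$ and $C_{22}$ are coordinates transverse to $\Sigma$. The function $A_{12}-\frac{M_2}2C_{12}$ is independent of $M_2$ and vanishes on $\Sigma$. Linearizing $\dot C=-(AC+CA)$ along $\Gamma$ therefore gives
$$\dot C_{22}=-2M_2C_{22},\qquad\dot C_{12}=-\Big(M_2+\tfrac{M_2}2(r^2-1)+O(1)\Big)C_{12}+O(1)\,C_{22}.$$
This triangular system is exponentially stable for large $M_2$.

*Step 4: stability in the remaining rows.* Set
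$$g(X)=g_0(W)+\tfrac12\operatorname{tr}\big(\Delta H(W)\Delta^\top\big),$$
with $H$ symmetric. Along $\Gamma$, the linearized equation for $\Delta$ decouples and reads $\dot\Delta=\Delta S(t)$, where $S=H-A$. Prescribe $S_{11}=1-r\varphi_r$. The smooth periodic functions $S_{12}$ and $S_{22}$ are still free.

Short pulses in $S_{12}$ or $S_{22}$ produce propagators arbitrarily close to
$$R(t)=\begin{pmatrix}\cosh t&\sinh t\\ \sinh t&\cosh t\end{pmatrix}\quad\text{or}\quad\operatorname{diag}(1,z),\ z\ge0,$$
respectively. Moreover,
$$\operatorname{diag}(1,0)\,R(1)\,\operatorname{diag}(1,\coth^21)\,R(-1)\,\operatorname{diag}(1,0)=0.$$
Five consecutive pulses, with $S_{12}=S_{22}=0$ during the rest of the period, therefore give a monodromy matrix of norm less than one. This choice of $S$ does not depend on $M_2$.

Now fix $M_2$ so large that Steps 2 and 3 apply and
$$H=S+A=\begin{pmatrix}1&S_{12}\\S_{12}&S_{22}+M_2\end{pmatrix}\succ0\quad\text{on }\Gamma.$$
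Extend $H$ to a smooth positive definite function of $W$. All nontrivial Floquet multipliers of $\Gamma$ lie inside the unit circle, so $\Gamma$ is asymptotically stable.

*Step 5: extension.* We have $\nabla^2g\succ0$ on $\mathcal W\times\{0\}$. The same holds near a thin ellipsoid $\{q\le1\}$ that contains $\Gamma$ in its interior, where $q$ is a strictly convex quadratic. Let $\chi$ be a cutoff that is supported in this neighborhood and equals $1$ near the ellipsoid. Let $\xi$ be smooth and convex, with $\xi=0$ on $(-\infty,1]$ and $\xi'>0$ on $(1,\infty)$.

The function $\xi\circ q$ has positive definite Hessian outside the ellipsoid. Hence, for large $M_3$, the function $\chi g+M_3\,\xi\circ q$ has positive definite Hessian everywhere, and it agrees with $g$ near $\Gamma$. ∎

## 6. Conclusion

The penalty parameter of PLAM and PCAL acts as a shift of the multiplier matrix. For objectives with a locally Lipschitz gradient, the convergence estimates (4.5) hold if and only if $\beta>\beta_*(\ell)$. Under explicit bounds on $\beta$, PLAM needs no nearly feasible initial guess. The Hessian rule is justified for orthogonally invariant objectives and, generically, for initial guesses scaled into the unit ball, but not beyond that ball.

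The analysis does not cover the Barzilai–Borwein stepsizes used in [1], and the global results concern PLAM only. We also leave open whether the stepsize in Theorem 5.9 can be chosen independently of $X^0$.

## References

1. B. Gao, X. Liu, Y. Yuan, *Parallelizable algorithms for optimization problems with orthogonality constraints*, SIAM J. Sci. Comput. 41 (2019). Numbering follows arXiv:1810.03930.
2. N. Xiao, X. Liu, Y. Yuan, *A class of smooth exact penalty function methods for optimization problems with orthogonality constraints*, Optim. Methods Softw. 37 (2022).
3. N. Xiao, X. Liu, *Solving optimization problems over the Stiefel manifold by smooth exact penalty functions*, arXiv:2110.08986.
4. Y. Zhang, J. Hu, Z. Lai, L. Lin, Z. Wen, *Retraction-free optimization over the Stiefel manifold for the LoRA fine-tuning*, arXiv:2607.25299.
5. P. Ablin, G. Peyré, *Fast and accurate optimization on the orthogonal manifold without retraction*, arXiv:2102.07432.
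6. W.-Y. Yan, U. Helmke, J. B. Moore, *Global analysis of Oja's flow for neural networks*, IEEE Trans. Neural Netw. 5 (1994).
7. D. Tsuzuki, K. Ohki, *Global convergence of Oja's component flow for general square matrices and its applications*, arXiv:2510.00801.
8. P. Ablin, S. Vary, B. Gao, P.-A. Absil, *Infeasible deterministic, stochastic, and variance-reduction algorithms for optimization under orthogonality constraints*, arXiv:2303.16510.
9. S. Schechtman, D. Tiapkin, M. Muehlebach, É. Moulines, *Orthogonal directions constrained gradient method: from non-linear equality constraints to Stiefel manifold*, arXiv:2303.09261.
10. Z. Cui, T. Hu, B. Gao, R. Gu, *Retraction-free nonsmooth optimization on the Stiefel manifold: subgradient and proximal landing methods*, arXiv:2610.30617.
11. N. Xiao, X. Liu, Y. Yuan, *A penalty-free infeasible approach for a class of nonsmooth optimization problems over the Stiefel manifold*, arXiv:2103.03514.
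12. B. Gao, S. Vary, P. Ablin, P.-A. Absil, *Optimization flows landing on the Stiefel manifold*, IFAC-PapersOnLine 55 (2022).
13. P. Ashwin, J. Buescu, I. Stewart, *From attractor to chaotic saddle: a tale of transverse instability*, Nonlinearity 9 (1996).
14. J. Liu, Y. Liu, W.-K. Ma, M. Shao, A. M.-C. So, *Extreme point pursuit, Part I: a framework for constant modulus optimization*, IEEE Trans. Signal Process. 72 (2024).
15. P.-A. Absil, R. Mahony, B. Andrews, *Convergence of the iterates of descent methods for analytic cost functions*, SIAM J. Optim. 16 (2005).
16. J. D. Lee, I. Panageas, G. Piliouras, M. Simchowitz, M. I. Jordan, B. Recht, *First-order methods almost always avoid strict saddle points*, Math. Program. 176 (2019).
17. M. Shub, *Global Stability of Dynamical Systems*, Springer, 1987.
18. K. Kurdyka, *On gradients of functions definable in o-minimal structures*, Ann. Inst. Fourier 48 (1998).
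19. J. Guckenheimer, P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields*, Springer, 1983.
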